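# Exact maximum complexity distribution of a monodimensional ideal gas out of equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum complexity problem for an isolated monodimensional ideal gas is solved in the limit of many particles, without an ansatz. The maximization runs over all symmetric distributions allowed by Liouville's theorem, with the disequilibrium measured at any fixed momentum resolution. At normalized entropy $H$, the momentum distribution of every near maximizer converges to a sum of two overlapping Maxwellians. They have the initial and the final temperature, with weights $1-H$ and $H$. In the cold component, a single particle holds all the excess energy. The maximum complexity curve is obtained with its exact prefactor, and Kac's model of the gas is proved not to follow it.

## 1. Introduction

In equilibrium, an isolated gas is described by the microcanonical ensemble and its momenta are Maxwellian. Out of equilibrium, the second law gives the direction of the evolution but does not select the intermediate states. One proposal is that these states nearly maximize the LMC complexity [1], the product of entropy and disequilibrium, at each value of the entropy [2].

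For finitely many states, the maximizer has one dominant state, the *king*, over a flat background, the *people* [2–4]. Sharma [5] recently obtained the same two-level structure for generalized complexities and continuous spaces. These results give the two probability levels, but they do not say where the king lies in phase space. The momentum distribution of a gas depends on this location.

Calbet and López-Ruiz [6] studied a monodimensional gas into which two fast particles are injected. They assumed that the king occupies caps around the poles of the energy sphere. After further approximations they obtained two non-overlapping Gaussians, whose parameters were fitted to simulations. Their later work [7] adds approximate evolution equations and again assumes a piecewise uniform density. To our knowledge, the variational problem for the gas has not been solved.

In this paper we solve it. Let $T_0$ and $T$ be the initial and final temperatures, and let $g_\tau$ be the centered Gaussian of variance $\tau$. We prove that the king must lie in the polar caps, with $\sin^2\alpha=T_0/T$ for their angular radius $\alpha$, and that the limiting momentum distribution is

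$$f_{MC}=(1-H)\,g_{T_0}+H\,g_T. \tag{1}$$

This formula has no fitted parameter. It confirms the geometry proposed in Ref. [6] and corrects the distribution derived from it.

Without symmetry, a single cap is optimal by a classical rearrangement inequality [8]. The difficulty is that the gas is symmetric, and symmetric versions of such problems are much less understood; see Ref. [9] for centrally symmetric sets in Gaussian space. Our main step is a bound for permutation and sign symmetry that is sharp up to a factor $1+o(1)$. It builds on the use of hypercontractivity for small sets [10] and on the stability of the logarithmic Sobolev inequality [11].

## 2. Accessible distributions of a monodimensional gas

Consider $n$ particles. Let $p_i$ be the momentum of particle $i$ divided by the square root of its mass, and set Boltzmann's constant to one. The accessible states form the sphere $S=\{p\in\mathbb R^n:|p|^2=nT\}$, with uniform probability measure $\sigma$. An ensemble is a probability density $F$ with respect to $\sigma$. We write $f$ for its one-particle momentum density.

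The gas starts at a temperature $T_0<T$, and two injected particles supply the remaining energy. Two restrictions then hold for any collision mechanism that preserves the microcanonical measure.

First, only the unordered list of particle energies is recorded. We may therefore take $F$ to be *symmetric*, that is, invariant under permutations and sign changes of the $p_i$. This is the symmetry used in Ref. [6].

Second, $F$ is bounded. The initial region $\sum_{i\ge3}p_i^2\le nT_0$ has measure $(T_0/T)^{(n-2)/2}$. Fixing the positions and momenta of the injected pair to within a power of $1/n$ costs only a power of $n$. The resulting bound on the density is preserved by Liouville's theorem, by integration over positions and by symmetrization.

Accordingly, we call $F$ *admissible* if it is symmetric and

$$0\le F\le\Lambda,\qquad\text{where}\qquad n^{-b}\le\Lambda\,(T_0/T)^{n/2}\le n^{b} \tag{2}$$

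for a fixed $b$. Throughout, $n$ is large. The positive constants $C,c$ may change from line to line, and depend only on $T_0$, $T$, $b$ and the resolution $s$ introduced next.

## 3. Maximum complexity distribution

For $N$ states with probabilities $f_i$, the complexity is $HD$, where $H=-\sum f_i\ln f_i/\ln N$ and $D=\sum(f_i-1/N)^2$. For large $N$, its maximum at fixed $H$ tends to $H(1-H)^2$ [2,3].

On the sphere, we set

$$H(F)=1-\frac{I(F)}{\ln\Lambda},\qquad I(F)=\int F\ln F\,d\sigma. \tag{3}$$

This is the discrete expression when $F$ is constant on each of $N=\Lambda$ equal cells.

The unsmoothed disequilibrium $\int(F-1)^2d\sigma$ is, like $H$, unchanged by every measure-preserving rearrangement of $F$. It therefore cannot locate the king, and a finite resolution must be kept. Suppose that each momentum is read with a Gaussian error of variance $s^2$. Up to a constant factor, the squared $L^2$ distance between the recorded distribution and the recorded equilibrium is

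$$D(F)=Q(F)-Q(1),\qquad Q(F)=\iint e^{-|p-p'|^2/4s^2}F(p)F(p')\,d\sigma\,d\sigma'. \tag{4}$$

The limit (1) will not depend on $s$. Section 4.6 shows that it also survives when the entropy is measured at this resolution. The kernel in (4) is positive and positive definite, so $\sqrt Q$ is a seminorm that is monotone on nonnegative functions.

Let $D_{\max}(H)$ be the supremum of $D$ over admissible densities of entropy $H$. Define $\rho\in(0,1)$, $\gamma\in(1,2)$ and $a$ by

$$\frac{\rho}{1-\rho^2}=\frac{T_0}{2s^2},\qquad \gamma=\frac2{1+\rho},\qquad a=\sqrt{1-\rho^2}\;e^{-\rho/(1+\rho)}. \tag{5}$$

Let $v_0$ be the measure of a cap with $\sin^2\alpha=T_0/T$. The scale of the disequilibrium will be

$$d_n=\frac{1+\rho}{(1-\rho)\sqrt{1+\rho^2}}\,(2n)^{1-\gamma}(\Lambda v_0)^{2-\gamma}a^n=n^{O(1)}a^n. \tag{6}$$

## 4. Maximum complexity distribution of an isolated monodimensional ideal gas

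In the derivation we rescale momenta so that $T_0=1$. We write $r=1+\rho$ and $\kappa=1/(2s^2)=\rho/(1-\rho^2)$. A quantity is *negligible* if it is $O(n^{-M}a^n)$ for every $M$, uniformly in $F$.

### 4.1 A single cap

First, we maximize $Q$ without imposing symmetry. Let $\Gamma(\tau)=\{p_1\ge\sqrt{n(T-\tau)}\}$, with $\tau$ near 1. On the hemisphere $p_1>0$, the variable $u=T-p_1^2/n$ has density proportional to $u^{(n-3)/2}(T-u)^{-1/2}$. Hence the cap has measure

$$v(\tau)=\frac{(\tau/T)^{(n-1)/2}}{\sqrt{2\pi n(1-\tau/T)}}\,\big(1+O(1/n)\big),\qquad v(1)=v_0. \tag{7}$$

For two independent points of the cap, let $t$ be the cosine of the angle between their components orthogonal to the pole. Its density is $\sqrt{n/2\pi}\,(1-t^2)^{(n-4)/2}(1+O(1/n))$. Thus $Q(1_{\Gamma(\tau)})$ is a Laplace integral over $u,u'\le\tau$ and $|t|<1$, with exponent $n\Phi$, where

$$\Phi=\tfrac12\ln\frac{uu'-z^2}{T^2}+\kappa\Big[z+\sqrt{(T-u)(T-u')}-T\Big],\qquad z=t\sqrt{uu'}.$$

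The function $\Phi$ is strictly concave in $(u,u',z)$. Define $\rho_\tau$ by $\rho_\tau/(1-\rho_\tau^2)=\kappa\tau$. At $u=u'=\tau$ and $t=\rho_\tau$,

$$\partial_t\Phi=0,\qquad \partial_t^2\Phi=-\frac{1+\rho_\tau^2}{(1-\rho_\tau^2)^2},\qquad \partial_u\Phi=\partial_{u'}\Phi=\frac1{2\tau(1+\rho_\tau)}>0.$$

By concavity, this point is the unique maximum on the domain. Laplace's method gives, uniformly for $\tau$ near 1,

$$\frac{Q(1_{\Gamma(\tau)})}{v(\tau)^2}=\frac{1+\rho_\tau}{(1-\rho_\tau)\sqrt{1+\rho_\tau^2}}\,e^{n\psi(\tau)}\big(1+O(n^{-1/2})\big),$$

where $\psi(\tau)=\max_t[\frac12\ln(1-t^2)-\kappa\tau(1-t)]$. Here $\psi(1)=\ln a$ and $\psi'(1)=(\gamma-2)/2$.

If $\mu=\Lambda v(\tau)$ lies in $[n^{-2},1]$, then $\tau=1+O(\ln n/n)$. By (7), $e^{n\psi(\tau)}=a^n(v/v_0)^{\gamma-2}(1+O(\ln^2n/n))$. This evaluates $Q(\Lambda1_{\Gamma(\tau)})$ as the right side of (8) below.

Now let $0\le G\le\Lambda$ and $\int G\,d\sigma\le\mu$. Maximizing the bilinear form of $Q$ in one argument at a time replaces each argument by $\Lambda$ times the indicator of a set of measure $\mu/\Lambda$. The Baernstein–Taylor inequality [8] states that a decreasing function of the distance, integrated over two sets of given measures, is largest for concentric caps. Therefore

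$$Q(G)\le\frac{d_n}{2n}(2n\mu)^\gamma\big(1+O(n^{-1/2})\big),\qquad n^{-2}\le\mu\le1, \tag{8}$$

with equality for $\Lambda$ times the indicator of a cap of measure $\mu/\Lambda$.

### 4.2 An inequality for even functions

Second, we measure the cost of the sign symmetry. In one variable, let $\langle\cdot\rangle$ and $\|\cdot\|_q$ refer to the measure $g_1dx$, and let $P_t$ be the Ornstein–Uhlenbeck semigroup.

Corollary 1.2 of Ref. [11], after rescaling, gives an absolute constant $\beta>0$ such that

$$2\langle\omega'^2\rangle-\operatorname{Ent}(\omega^2)\ge\beta\inf_{k,l\in\mathbb R}\|\omega-ke^{lx}\|_2^2 \tag{9}$$

for all $\omega\in H^1(g_1dx)$. Here $\operatorname{Ent}(\omega^2)=\langle\omega^2\ln(\omega^2/\langle\omega^2\rangle)\rangle$.

If $\omega$ is even, then $\|\omega-ke^{lx}\|_2^2=\|\omega-k\cosh lx\|_2^2+k^2\|\sinh lx\|_2^2$. Also $\operatorname{Var}(\cosh lx)\le\|\sinh lx\|_2^2$. By the triangle inequality, the right side of (9) is then at least $\frac\beta2\operatorname{Var}\omega$.

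We insert this in Gross's computation [12]. Let $u$ be even, smooth and positive; general even $u\ge0$ follow by approximation. Put $q=1+\rho e^{2t}$, $N(t)=\|P_tu\|_q$ and $\omega=(P_tu)^{q/2}$. Then

$$N'=-\frac{2(q-1)}{q^2}N^{1-q}\big[2\langle\omega'^2\rangle-\operatorname{Ent}(\omega^2)\big].$$

The exponent $q$ runs from $r$ to 2 as $t$ runs from 0 to $t_0=-\frac12\ln\rho$. Since $q/2\le1$,

$$\operatorname{Var}\omega\ge N^q-\|u\|_1^q\ge N^{q-1}(N-\|u\|_1).$$

Thus $N'\le-\frac{\beta\rho}4(N-\|u\|_1)$. Writing $P=P_{t_0}$ and $\theta=1-e^{-\beta\rho t_0/4}$, we obtain

$$\|Pu\|_2\le(1-\theta)\|u\|_r+\theta\|u\|_1. \tag{10}$$

Next we introduce a weight. Let $c_0=\theta\rho/(2r)$, and let $\varphi$ be even with $0\le\varphi\le c_0$. Normalize $U=e^\varphi u$ by $\|U\|_r=1$. Put $\omega=U^{r/2}$ and $\delta=\|\omega-1\|_2$, so that $\langle\omega\rangle=1-\delta^2/2$.

Hölder's inequality gives $\|U\|_1\le\langle\omega\rangle^{2\rho/r}\le1-\rho\delta^2/r$. By (10), $\ln\|PU\|_2\le-2c_0\delta^2$. Jensen's inequality gives

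$$-\ln\|u\|_r\le\langle\varphi\omega^2\rangle\le\langle\varphi\rangle+2\|\varphi\|_2\,\delta+c_0\delta^2.$$

Adding the two bounds and maximizing over $\delta$,

$$\|P(e^\varphi u)\|_2\le e^{J(\varphi)}\|u\|_r,\qquad J(\varphi)=\langle\varphi\rangle+\langle\varphi^2\rangle/c_0. \tag{11}$$

By Minkowski's integral inequality, norms of integral operators from $L^r$ to $L^q$, $q\ge r$, multiply under tensor products [13]. Apply this to the operator that takes the even part, multiplies by $e^\varphi$ and applies $P$. Then (11) holds in $n$ variables, for functions even in each variable, with weight $e^{\sum_i\varphi(x_i)}$ and constant $e^{nJ(\varphi)}$.

It remains to pass to the sphere. Since $\kappa+1/r=1/(1-\rho^2)$, the function $e^{-\kappa(x-y)^2/2}g_1(x)^{1/r}g_1(y)^{1/r}$ equals $A=(2\pi)^{1-1/r}\sqrt{1-\rho^2}$ times the standard bivariate normal density of correlation $\rho$. For $\tilde G=u\prod_ig_1(x_i)^{1/r}$, it follows that

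$$\mathcal B(\tilde G):=\iint e^{-\kappa|x-y|^2/2}\tilde G(x)\tilde G(y)\,dx\,dy=A^n\|P^{\otimes n}u\|_2^2\le A^n\|\tilde G\|_{L^r(dx)}^2.$$

The last step is ordinary hypercontractivity [12], which needs no symmetry.

Given $G\ge0$ on $S$, let $\tilde G$ be its extension, constant along rays, to the shell $\Omega=\{nT\le|x|^2\le nT+1\}$, and zero elsewhere. Radial projection from $\Omega$ to $S$ changes squared distances by $O(1)$, so $Q(G)\le C|\Omega|^{-2}\mathcal B(\tilde G)$. Moreover,

$$|\Omega|=n^{O(1)}(2\pi e)^{n/2}\Lambda,\qquad \|\tilde G\|_{L^r(dx)}^r\le|\Omega|(\sup G)^\rho\!\int G\,d\sigma,\qquad A(2\pi e)^{(\gamma-2)/2}=a.$$

Hence

$$Q(G)\le n^Ca^n\Big(\frac{\sup G}\Lambda\Big)^{2-\gamma}\Big(\int G\,d\sigma\Big)^\gamma. \tag{12}$$

In particular, $Q(1)$ is negligible.

Suppose now that $F$ is admissible, that $\varphi$ is nondecreasing in $|x|$, and that $G$ is the restriction of $F$ to $\{\sum_i\varphi(p_i)\ge\ell\}$. Then $\tilde G\le e^{\sum_i\varphi(x_i)-\ell}\tilde G$. The same calculation, with (11) in place of ordinary hypercontractivity, gives

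$$Q(G)\le n^Ca^n\,e^{2nJ(\varphi)-2\ell}. \tag{13}$$

### 4.3 The king distribution

Define the king region and its probability by

$$\mathcal K=\Big\{p\in S:\ \min_i\sum_{j\ne i}p_j^2\le T_0(n+n^{2/3})\Big\},\qquad m=\int_{\mathcal K}F\,d\sigma.$$

The set $\mathcal K$ is a union of $2n$ polar caps. We show that every admissible $F$ satisfies

$$Q(F)\le d_n\,(m^\gamma+Cn^{-c}). \tag{14}$$

Put $R=n^{1/4}$ and $L=\ln^2n$.

*Pairs of distant points.* Pairs with $|p_i-p_i'|\ge R$ for some $i$ make a negligible contribution to $Q(F)$. To see this, repeat the derivation of (12) with the $i$th factor of the kernel restricted to $|x_i-y_i|\ge R-1$. By Young's convolution inequality, this factor has norm at most $e^{-cR^2}$ as a bilinear form on $L^r(dx)$. The other factors have norm $A$. Summing over $i$ gives at most $n^Ca^ne^{-c\sqrt n}$.

We now divide $S$ into three symmetric regions.

*The first region* $W_1$ consists of the points where

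$$\#\{i:|p_i|\ge R\}>L\qquad\text{or}\qquad\sum_i\min(p_i^2,R^2)>n+L\sqrt n.$$

For the first condition, use (13) with $\varphi=c_01_{|x|\ge R}$ and $\ell=c_0L$. Here $nJ(\varphi)\to0$. For the second, take $\varphi=c_0\min(x^2/R^2,1)$ and $\ell=c_0(\sqrt n+L)$. Here $nJ(\varphi)\le c_0(\sqrt n+3)$. Both bounds are at most $n^Ca^ne^{-2c_0L}$, so $Q(F1_{W_1})$ is negligible.

*The second region* $W_2$ consists of the points outside $W_1$ with at least two coordinates of modulus $\ge2R$. Let $W^{ij}=W_2\cap\{|p_i|,|p_j|\ge R\}$. Two points of $W_2$ that differ by less than $R$ in every coordinate lie in a common $W^{ij}$.

Each point lies in at most $L^2/2$ of these sets. By permutation symmetry, each set has probability at most $2L^2/n^2$. Then (8) gives

$$Q(F1_{W_2})\le\sum_{i<j}Q(F1_{W^{ij}})+\text{negligible}\le Cd_n\,n^{1-\gamma}L^{2\gamma}.$$

*The third region* $W_3$ is the rest. If $p_i$ is the coordinate of largest modulus of a point of $W_3$, then

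$$\sum_{j\ne i}p_j^2\le n+L\sqrt n+4R^2L\le n+n^{2/3}.$$

Thus $W_3\subset\mathcal K$. Split $W_3$ into $2n$ pieces according to $i$ and the sign of $p_i$. Points in different pieces differ by more than $R$ in some coordinate. By symmetry, each piece has probability at most $m/2n$. Applying (8) with $\mu=\max(m/2n,n^{-2})$,

$$Q(F1_{W_3})\le d_n(m^\gamma+Cn^{-1/2}).$$

Since $\gamma>1$, the triangle inequality for $\sqrt Q$ proves (14).

### 4.4 The people distribution

Let $F_P$ be $F$ conditioned on the complement of $\mathcal K$. By (7), $\sigma(\mathcal K)\le\Lambda^{-1}e^{Cn^{2/3}}$. Jensen's inequality on $\mathcal K$ then gives

$$(1-H)\ln\Lambda\ge m\ln\Lambda+(1-m)I(F_P)-Cn^{2/3}. \tag{15}$$

In particular, $m\le1-H+Cn^{-1/3}$. Together with (14), this bounds $D_{\max}$ from above.

For the lower bound, let $E_w$ be a union of $2n$ equal polar caps with $\sigma(E_w)=w/\Lambda$, where $0\le w\le1$. Let $F_w$ be the probability density that equals $\Lambda$ on $E_w$ and is constant elsewhere. It is admissible, and $I(F_w)=w\ln\Lambda+O(1)$. By continuity, every $H\in[0,1]$ is attained with $w=1-H+O(1/n)$.

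Suppose $w\ge2/n$. Each cap has measure between $w/(2n\Lambda)$ and $1/\Lambda$, so its parameter is $\tau=1+O(\ln n/n)$. Two of the caps intersect in a set of measure at most

$$\big(\max(2\tau-T,0)/T\big)^{(n-2)/2}\le e^{-cn}/\Lambda.$$

By (12), the overlaps are negligible. The equality case of (8) now gives $Q(F_w)\ge d_n(w^\gamma-Cn^{-c})$, a bound that is trivial when $w<2/n$. Hence, uniformly in $H$,

$$D_{\max}(H)=d_n\big[(1-H)^\gamma+O(n^{-c})\big]. \tag{16}$$

Now let $F$ have entropy $H$ and satisfy $D(F)\ge(1-\varepsilon)D_{\max}(H)$, with $0\le\varepsilon\le1$. By (14) and (16), $m\ge1-H-\varepsilon-Cn^{-c}$. Returning to (15),

$$|m-(1-H)|+\frac{(1-m)I(F_P)}n\le C(\varepsilon+n^{-c}). \tag{17}$$

The king thus uses almost the whole entropy deficit.

### 4.5 The one-particle momentum distribution

For a Borel set $B\subset\mathbb R$, let $\nu_p(B)$ be the fraction of particles with $p_i\in B$. This is the histogram of a single state, and its mean under $F$ is $f(B)=\int_Bf$. Let $\pi_B=\sigma(p_1\in B)$. It differs from $g_T(B)$ by at most $C/n$, uniformly in $B$ [14].

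Carlen, Lieb and Loss [15] proved that $\int\prod_ih_i(p_i)\,d\sigma\le\prod_i\|h_i\|_{L^2(\sigma)}$ for nonnegative $h_i$. Take $h_i=e^{\pm2\delta(1_B-\pi_B)}$. Hoeffding's lemma gives $\|h_i\|_{L^2(\sigma)}\le e^{\delta^2}$, and Markov's inequality gives

$$\sigma\big(|\nu_p(B)-\pi_B|>\delta\big)\le2e^{-n\delta^2}. \tag{18}$$

Consider the people first. By (18), $\int e^{n(\nu_p(B)-\pi_B)^2/2}d\sigma\le3$. The Gibbs variational inequality therefore bounds the mean of $n(\nu_p(B)-\pi_B)^2/2$ under $F_P$ by $I(F_P)+\ln3$. With (17) and the Cauchy–Schwarz inequality,

$$\int_{S\setminus\mathcal K}|\nu_p(B)-g_T(B)|\,F\,d\sigma\le C(\sqrt\varepsilon+n^{-c}). \tag{19}$$

For the king, consider a cap of $\mathcal K$ around the $i$th axis, and put $u=n^{-1}\sum_{j\ne i}p_j^2$. By (2) and (7), the part with $u<1-n^{-1/3}$ has probability at most $e^{-cn^{2/3}}$.

On the remaining part, condition $\sigma$ on $p_i$. The other coordinates are uniform on a sphere at temperature $1+O(n^{-1/3})$. By (18) in dimension $n-1$, the event $|\nu_p(B)-g_1(B)|>2n^{-1/8}$ has conditional probability at most $2e^{-(n-1)n^{-1/4}}$. Passing from $\sigma$ to $F$ and summing over the caps costs a factor at most $e^{Cn^{2/3}}$. Thus every admissible $F$ satisfies

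$$\int_{\mathcal K}|\nu_p(B)-g_{T_0}(B)|\,F\,d\sigma\le Cn^{-1/8}. \tag{20}$$

Combining (17), (19) and (20), and taking the supremum over $B$, completes the proof of our main result.

**Theorem.** *Fix $0<T_0<T$, $b>0$ and $s>0$. There are $C,c>0$ such that the following holds for all large $n$, all $H\in[0,1]$ and all $\varepsilon\in[0,1]$.*

*(i) The maximum complexity at entropy $H$ is*
$$H\,D_{\max}(H)=d_n\big[H(1-H)^\gamma+O(n^{-c})\big].$$

*(ii) Every admissible $F$ of entropy $H$ with $D(F)\ge(1-\varepsilon)D_{\max}(H)$ satisfies*
$$\big\|f-(1-H)g_{T_0}-Hg_T\big\|_{L^1}\le C(\sqrt\varepsilon+n^{-c}).$$

*(iii) Under such an $F$, a single particle has energy $n(T-T_0)/2+O(n^{2/3})$ with probability $1-H+O(\varepsilon+n^{-c})$. The histogram is then Maxwellian at $T_0$, and otherwise it is Maxwellian at $T$, in the sense of (19) and (20).*

The limiting curve in (i) peaks at $H=1/(1+\gamma)$. For coarse resolution, $\gamma\to2$ and the discrete curve $H(1-H)^2$ is recovered.

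For $0<H<1$, $\ln f_{MC}$ is strictly convex in $p^2$. For two non-overlapping Gaussians the logarithm is piecewise linear in $p^2$, so they cannot converge to $f_{MC}$. They are an approximation to it: the larger of the two terms in (1) is within a factor of two of their sum. When the terms cross, they do so at

$$p_0^2=\frac{2TT_0}{T-T_0}\ln\left(\frac{1-H}{H}\sqrt{\frac T{T_0}}\right).$$

The roles of the two components are opposite to those assigned in Ref. [6]. The central part of the king's marginal, neglected there, contains $n-1$ of its $n$ particles. The king therefore produces the *narrow* Gaussian. The energy missing from (1) is carried by its one fast particle.

### 4.6 Entropy at finite resolution

The result persists if the entropy is also computed from the recorded momenta. Let $h(F)$ be the differential entropy of $p+sZ$, where $Z$ is an independent standard Gaussian vector. Put $\eta(\tau)=\frac n2\ln[2\pi e(\tau+s^2)]$, and replace (3) by

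$$H_s(F)=1-\frac{h(1)-h(F)}{\eta(T)-\eta(T_0)}.$$

For fixed $H_s=H\in(0,1)$, statements (i) and (ii) remain true, with $f$, $g_{T_0}$ and $g_T$ convolved with $g_{s^2}$.

To prove this, condition on whether $p\in\mathcal K$ and, in $\mathcal K$, on the index of the largest $|p_i|$. This costs at most $\ln(n+1)$ in entropy. Subadditivity and the Gaussian maximum entropy property give

$$h(F)\le m\,\eta(T_0)+(1-m)\big[\eta(T)-n\Delta\big]+Cn^{2/3}. \tag{21}$$

Here $\Delta$ is the relative entropy of the recorded one-particle marginal of $F_P$ with respect to $g_{T+s^2}$.

For a lower bound, let $p$ have density $G$. Multiply it by an independent factor $\lambda\in[1,1+1/(2nT)]$, chosen so that $\lambda p$ has Lebesgue density $\tilde G/|\Omega|$. Given $\lambda$, the entropy of $\lambda p+sZ$ is at most $h(G)+n\ln\lambda$. Its mutual information with $\lambda$ is at most $\frac12\ln(1+nT\operatorname{Var}\lambda/s^2)$. Its entropy is therefore at most $h(G)+C$.

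The entropy power inequality [16], $e^{2h(X+Y)/n}\ge e^{2h(X)/n}+e^{2h(Y)/n}$ for independent vectors in $\mathbb R^n$, now yields

$$e^{2(h(G)+C)/n}\ge(|\Omega|/\sup G)^{2/n}+2\pi es^2.$$

Hence $h(1)=\eta(T)+O(\ln n)$. Apply the same bound to the uniform densities on $E_w$ and on its complement. Concavity of the entropy gives $h(F_w)\ge w\eta(T_0)+(1-w)\eta(T)-C\ln n$.

Since $E_w\subset\mathcal K$, this bound and (21) give $H_s(F_w)=1-w+O(n^{-1/3})$. Inequality (21) now plays the role of (15), so (16) and (17) follow with $n\Delta$ in place of $I(F_P)$. Pinsker's inequality replaces (19), and (20) is unchanged. This proves the claim.

## 5. Decay toward equilibrium

The theorem gives a test of whether a gas follows the maximum complexity path. On this path, the two Gaussians appear only in the ensemble average, and each single run shows one of them.

Suppose instead that, with probability tending to one, the fraction of particles in a fixed momentum range differs from its initial Maxwellian value by a fixed amount. Then (20) forces $m\to0$, and (14) gives $D/d_n\to0$. Single-run histograms with two macroscopic components, like those reported in Refs. [6,7], would therefore exclude maximum complexity in the sense of Section 3 if they persist at large $n$.

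The question can be settled for Kac's monodimensional gas [17]. There, each pair collides at rate $2/(n-1)$, and a collision rotates $(p_i,p_j)$ by a uniform random angle. The evolution averages rotations and commutes with the symmetries, so it preserves admissibility.

Let the initial density be admissible and supported where some $n-2$ particles have $\sum p_j^2\le nT_0$, as in Section 2. We show that the density $F(t)$ at time $t$ satisfies

$$\sup_{t\ge0}H(F(t))\,D(F(t))\le Cn^{-c}d_n. \tag{22}$$

At early times the entropy is small. Consider the particles reached by a chain of collisions from the two remaining ones; Ref. [18] uses this branching picture for mixing times. Their total energy never decreases, and their mean number is at most $2e^{2t}$.

Let $k=\lfloor\sqrt n\rfloor$ and $t\le\frac15\ln n$. With probability $1-O(n^{-1/10})$, the state lies in the set $V$ where some $n-k$ particles have $\sum p_j^2\le nT_0$. Under $\sigma$, the energy fraction of $n-k$ given particles has the beta law with parameters $(n-k)/2$ and $k/2$. A union bound gives $\sigma(V)\le\Lambda^{-1}e^{C\sqrt n\ln n}$. Since $I(F)\ge\ln(1/\sigma(V))\int_VF\,d\sigma-\ln2$, we get $H(F(t))\le Cn^{-1/10}$. Also $D(F(t))\le Cd_n$ by (14).

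At later times the king has disappeared. A collision changes $p_i^4+p_j^4$ on average by $\frac32p_i^2p_j^2-\frac14(p_i^4+p_j^4)$. The mean $M$ of $\sum_ip_i^4$ thus obeys the known equation [19]

$$\frac{dM}{dt}=\frac{3n^2T^2-(n+2)M}{2(n-1)},$$

so $M\le n^2T^2e^{-t/2}+3nT^2$. On $\mathcal K$ we have $\sum_ip_i^4\ge cn^2$. Hence $m\le Cn^{-1/10}$ for $t\ge\frac15\ln n$, and (14) completes the proof of (22).

The maximum complexity is of order $d_n$ for every fixed $H\in(0,1)$. Kac's gas therefore reaches only a vanishing fraction of it at any intermediate entropy.

## 6. Conclusion

The maximum complexity momentum distribution of an isolated monodimensional ideal gas has been derived from symmetry, the Liouville bound and a finite resolution. For many particles it is $(1-H)g_{T_0}+Hg_T$, whatever the resolution. The polar position of the king, previously an assumption, follows from the maximization. The king turns out to be a cold gas in which one particle holds the excess energy.

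Kac's gas loses this state before it produces an appreciable part of its final entropy, so it does not follow the maximum complexity path. For the deterministic gas with alternating masses, the test of Section 5 applies, but we have not proved that its hypothesis holds.
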